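\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{theorem}

{\theorembodyfont{\slshape}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
}
{\theorembodyfont{\rmfamily}
  \newtheorem{defn}[thm]{Definition}
}

\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\Endproof}{\hspace*{\fill}$\Box$\vspace{1ex}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
  {\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bf}}
\makeatother

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
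\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Ds}{\mathsf{D}}
\newcommand{\As}{\mathsf{A}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A short proof of the Semistable Reduction Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We prove the Semistable Reduction Theorem for curves, in every residue
  characteristic, using little more than the extension theory of valuations.
  Following Arzdorf and Wewers, we map the curve to the projective line and
  blow up a model of the line until its normalization is semistable. We do
  this over a spherically complete field with value group $\RR_{>0}$, where an
  argument with nested disks shows that finitely many blowups suffice. The
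  result is then specialized to a finite extension of the original field.
\end{abstract}

\section{Introduction}

\subsection{} \label{intro1}

Throughout, $R$ is a complete discrete valuation ring with fraction field $K$,
uniformizer $\pi$ and residue field $k$. Nothing is assumed about $k$ or about
the characteristic of $K$.

Consider a curve $Y$ over $K$ which is smooth, projective and absolutely
irreducible. By a {\sl model} of $Y$ we mean a proper flat $R$-scheme whose
generic fiber is identified with $Y$. It is {\sl semistable} if its geometric
special fiber is reduced and has no singularities other than ordinary double
points. A semistable model is automatically normal, because its generic fiber
is normal and its special fiber is reduced (\cite{LiuAG}, Lemma 4.1.18).

\begin{thm}[Semistable Reduction Theorem] \label{mainthm}
  For a suitable finite extension $L$ of $K$, the curve $Y\otimes_K L$ has a
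  semistable model over the valuation ring of $L$.
\end{thm}

The theorem is due to Deligne and Mumford (\cite{DM}, Corollary 2.7). Our
purpose is to give a short and elementary proof.

\subsection{}

Deligne and Mumford deduce the theorem from its analogue for abelian
varieties. Artin and Winters \cite{ArtinWinters} combine resolution of
two-dimensional singularities with a study of the possible special fibers and
of torsion in the Picard group. There are also proofs by geometric invariant
theory \cite{Gieseker}, by vanishing cycles \cite{Saito}, and by
non-archimedean analytic geometry (\cite{vdPut}, \cite{BL}, \cite{Ducros}).
Temkin's proof \cite{Temkin} rests on a uniformization theorem for
one-dimensional valued fields, which includes the difficult case of immediate
extensions. The recent proof of Ducros and Loeser \cite{DL} uses the model
theory of valued fields and stable completions.

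The work closest to ours is that of Arzdorf and Wewers \cite{AW}. They choose
a Galois cover of $\PP^1_K$ dominating $Y$ and improve the normalization of a
model of $\PP^1_K$ by repeated blowups, each of which corresponds to a closed
disk. The main point is that a certain chain of disks has a smallest member
(\cite{AW}, Theorem 3.9). For covers of prime degree this is proved by
computations with power series, carried out in \cite{Arzdorf}. Solvable covers
are treated by induction. The general case is reduced to the solvable one by
examining the limit of the chain in the Berkovich line, which may be a point of
any of the four types of \cite{Berkovich}, \S 1.4.

\subsection{}

We keep the cover $Y\to\PP^1_K$ and the blowups of \cite{AW}, but we do not
look for a best disk to blow up, and we do not measure singularities. Instead,
we replace $K$ by an algebraically closed field $\Omega$ in which every
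positive real number is an absolute value and every chain of closed disks has
a common point. This costs nothing. A semistable model over the valuation ring
of $\Omega$ is defined over a finitely generated $R$-algebra, and can
therefore be specialized to a finite extension of $R$ (\S \ref{reduction}).

Over $\Omega$ every finite dimensional normed space has an orthonormal basis.
This implies quickly that the normalizations we need are finite and have
reduced special fibers (\S \ref{finite}). Call an open disk or annulus in the
line {\sl good} if the normalization is semistable above the corresponding
point of the special fiber. We prove three local facts in \S \ref{local}:
\begin{itemize}
\item almost all residue classes of a closed disk are good;
\item small disks around a given point are good;
\item thin annuli on either side of a given circle are good.
\end{itemize}
The first holds because a reduced curve has finitely many singular points. The
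other two follow from a count of ramification indices, in which it does not
matter whether the ramification is wild.

These facts imply the theorem (\S \ref{nested}). Suppose that some open disk
cannot be cut into good pieces by finitely many blowups, and take a maximal
chain of such disks. They have a common point, and their radii do not tend to
zero because small disks are good. Splitting off a thin annulus at the limit
radius then produces a still smaller disk of the same kind, which is absurd.

\subsection{}

Besides textbook facts on commutative rings, valuations and curves over a
field, we use two general results: the existence of spherically complete
extensions, and the limit theorems for schemes of finite presentation. Both
are stated in \S \ref{reduction}. Jacobians, resolution of singularities and
analytic spaces do not appear. Neither do Galois groups, the genus, or
extensions of degree $p$. We also do not assume Epp's theorem \cite{Epp}, or
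any other theorem on reduced fibers or on the absence of defect.

Several ingredients are known in other forms. Enlarging the ground field to
remove the points of types 3 and 4 is a familiar device in Berkovich geometry.
Descent by specialization is standard too; it is used in \cite{DL} to descend
semistable models from a completed algebraic closure. Proposition
\ref{finiteprop} is an algebraic version of a special case of the finiteness
theorem of Grauert and Remmert \cite{GR}. We prove it by reducing
Riemann--Roch spaces, as in the theory of constant reductions (see
\cite{Green}). The statement on thin annuli is a variant of \cite{BL}, Lemma
2.4, and is closely related to the uniformization of Abhyankar valuations
(\cite{KK}, \cite{Temkin}). Our contribution is to show that over $\Omega$
these ingredients have very short proofs, and that the chain argument of \S
\ref{nested} needs nothing else.

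The price is effectivity. Unlike the solvable case of \cite{AW}, our proof
gives no algorithm, and it says nothing about the extension $L/K$ beyond its
finiteness.

\section{Reduction to a spherically complete field} \label{reduction}

\subsection{}

Any nonconstant rational function on $Y$ defines a finite morphism
$\phi:Y\to\PP^1_K$. Theorem \ref{mainthm} is therefore contained in the
following statement.

\begin{thm} \label{relthm}
  Let $\phi:Y\to\PP^1_K$ be a finite morphism. There is a finite extension
  $L/K$ such that $\phi\otimes_K L$ extends to a finite morphism between
  semistable models of $Y\otimes_KL$ and $\PP^1_L$.
\end{thm}

The first model is then the normalization of the second in the function field
of $Y\otimes_KL$. So for separable $\phi$ this is \cite{AW}, Theorem 2.10. See
\cite{Coleman} and \cite{Liu06} for results of this kind derived from Theorem
\ref{mainthm}.

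\subsection{} \label{Omega}

We write valuations of rank one as absolute values. A valued field is {\sl
spherically complete} if every chain of closed disks in it has nonempty
intersection. An extension of valued fields is {\sl immediate} if it changes
neither the value group nor the residue field. Every valued field has a
spherically complete immediate extension: maximal immediate extensions exist
by Krull \cite{Krull}, and they are spherically complete by Kaplansky
(\cite{Kaplansky}, Theorem 4).

\begin{lem} \label{Omegalem}
  There is an algebraically closed and spherically complete valued extension
  $\Omega$ of $K$ with $\abs{\Omega^\times}=\RR_{>0}$ whose residue field is
  algebraic over $k$.
\end{lem}

\proof Choose real numbers $r_i$ which together with $\abs{\pi}$ form a basis
of the $\QQ$-vector space $\RR_{>0}$. Adjoin variables $T_i$ to $K$ and set
$\abs{\sum a_\nu T^\nu}:=\max\abs{a_\nu}r^\nu$. The nonzero terms of a
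polynomial have distinct absolute values, so the residue field is still $k$.
An algebraic closure of this field, with any extension of the absolute value,
has value group $\RR_{>0}$, and its residue field is an algebraic closure of
$k$. Let $\Omega$ be a spherically complete immediate extension of it, chosen
maximal. Every algebraic extension of $\Omega$ is immediate, and hence
trivial.
\Endproof

We fix such a field $\Omega$, with valuation ring $\oo$, maximal ideal $\m$
and residue field $\kappa$. Models and semistable models over $\oo$ are
defined as in \S \ref{intro1}.

\begin{thm} \label{Omegathm}
  The morphism $\phi\otimes_K\Omega$ extends to a finite morphism $\Y\to\X$
  between semistable models which are of finite presentation over $\oo$.
\end{thm}

The proof takes up \S\S \ref{finite}--\ref{nested}. We first explain why
Theorem \ref{relthm} follows.

\subsection{}

The passage from $\Omega$ to a finite extension of $K$ relies on the following
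standard lemma.

\begin{lem} \label{speclem}
  Let $P\subset\oo$ be a finitely generated $R$-subalgebra and $\n:=P\cap\m$.
  There are a finite extension $L/K$, with valuation ring $S$, and an
  $R$-algebra homomorphism $\sigma:P\to S$ such that $\n$ is the preimage of
  the maximal ideal of $S$.
\end{lem}

\proof The ring $P/\n$ is a finitely generated $k$-subalgebra of $\kappa$, and
so a finite field extension of $k$. In the noetherian local domain $P_\n$,
extend $\pi$ to a system of parameters $\pi,f_1,\ldots,f_r$. Let $\p$ be a
prime ideal which is minimal over $(f_1,\ldots,f_r)$. Its height is at most
$r$, so it is not the maximal ideal, and hence $\pi\notin\p$.

Thus the noetherian local domain $Q:=P_\n/\p$ contains $R$. The ring $Q/\pi Q$
is artinian with residue field $P/\n$, so it is finite over $k$. As $R$ is
complete and $\bigcap_j\pi^jQ=0$, it follows that $Q$ is finite over $R$
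(\cite{Matsumura}, Theorem 8.4). Take $L:=\Frac(Q)$. Then $Q\subset S$ is an
integral extension of local rings, and the composite $P\to Q\subset S$ has the
required property.
\Endproof

\noindent{\bf Proof of Theorem \ref{relthm}, assuming Theorem
\ref{Omegathm}:} The ring $\oo$ is the filtered union of its finitely
generated $R$-subalgebras $P$, and $\Omega=\oo[1/\pi]$ is the union of the
rings $P[1/\pi]$. Over a filtered union of rings, schemes of finite
presentation, morphisms between them and equalities of such morphisms all come
from some member of the union. Moreover, a morphism which is proper, finite,
flat or an isomorphism in the limit has that property over all sufficiently
large members (\cite{EGA}, 8.8.2, 8.10.5 and 11.2.6).

Hence, for large $P$, the morphism $\Y\to\X$ is the base change of a finite
morphism $\Y_P\to\X_P$ of proper flat $P$-schemes whose restriction to
$P[1/\pi]$ is isomorphic to $\phi\otimes_KP[1/\pi]$. Its base change along the
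map $\sigma$ of Lemma \ref{speclem} is a finite morphism $\Y_S\to\X_S$ of
proper flat $S$-schemes with generic fiber $\phi\otimes_KL$. The special
fibers of $\Y_S$ and of $\Y$ both arise from $\Y_P\otimes_PP/\n$ by extension
of the ground field. So $\Y_S$ is semistable because $\Y$ is. The same applies
to $\X_S$.
\Endproof

\section{Finiteness of the normalization} \label{finite}

\subsection{}

From now on we work over $\Omega$ and write $Y$ for $Y\otimes_K\Omega$. The
morphism $\phi$ makes the function field $F$ of $Y$ a finite extension of
$\Omega(t)$. Let $d$ be its degree. For a subring $A\subset F$ we denote by
$A'$ its integral closure in $F$. For an $\oo$-module $M$ we set
$\bar{M}:=M/\m M$.

Recall that a finitely generated torsion free module over a valuation ring is
free. We also use the following fact (\cite{Bourbaki}, VI, \S 8, nos.\ 3 and
6).
\begin{itemize}
\item[(V)] Let $W$ be a valuation ring of a subfield over which $F$ is finite.
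  Then $W'$ has finitely many maximal ideals, and the localizations of $W'$ at
  these are exactly the valuation rings of $F$ extending $W$.
\end{itemize}

The next two lemmas are well known. Part (ii) of the second is due to Nagata
\cite{Nagata}, and its proof is that of \cite{Stacks}, Tag 053E.

\begin{lem} \label{normlem}
  Every finite dimensional $\Omega$-vector space $V$ with an ultrametric norm
  is isometric to $\Omega^n$ with the maximum norm. In particular, its unit
  ball is a finitely generated $\oo$-module.
\end{lem}

\proof By induction, a hyperplane $H\subset V$ is isometric to $\Omega^{n-1}$.
So every chain of closed balls in $H$ has a common point. Fix $f\in V\setminus
H$. The nonempty sets of the form $\{h\in H\mid\norm{f-h}\leq\rho\}$ are such
a chain, and a common point $h_0$ minimizes $\norm{f-h}$. Let $e$ be a scalar
multiple of $f-h_0$ of norm $1$. For all $h\in H$ we have $\norm{e+h}\geq1$,
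and therefore $\norm{e+h}=\max(1,\norm{h})$.
\Endproof

\begin{lem} \label{gradedlem}
  \begin{enumerate}
  \item Let $M=\bigoplus_{j\geq0}M_j$ be a graded module over
    $\oo[T_0,\ldots,T_n]$. If each $M_j$ is finitely generated over $\oo$ and
    $\bar{M}$ is finitely generated over $\kappa[T_0,\ldots,T_n]$, then $M$ is
    finitely generated.
  \item A torsion free $\oo$-algebra $\oo[b_1,\ldots,b_n]$ is of finite
    presentation.
  \end{enumerate}
\end{lem}

\proof For (i), lift homogeneous generators of $\bar{M}$ and apply Nakayama's
lemma in each degree. For (ii), let $I_j$ be the module of forms of degree $j$
which vanish at $(1,b_1,\ldots,b_n)$. It is a direct summand of the module of
all forms of degree $j$, because the quotient is finitely generated and
torsion free. So $I_j$ is finitely generated, and the reduction of
$I:=\bigoplus I_j$ is an ideal of $\kappa[T_0,\ldots,T_n]$. By (i), the ideal
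$I$ is finitely generated. Now set $T_0=1$.
\Endproof

\subsection{} \label{gauss}

Let $x\in F\setminus\Omega$. The {\sl Gauss norm} of $x$ is the absolute value
on $\Omega(x)$ given by $\abs{\sum a_\nu x^\nu}=\max\abs{a_\nu}$. Its
valuation ring $G$ is the localization of $\oo[x]$ at $\m\oo[x]$, and its
residue field is $\kappa(x)$. Let $\abs{\,\cdot\,}_1,\ldots,\abs{\,\cdot\,}_m$
be its extensions to $F$, with valuation rings $G_l$ and residue fields $E_l$.
Each $E_l$ is finite over $\kappa(x)$, so it is the function field of a smooth
projective $\kappa$-curve $C_l$.

Put $\norm{f}:=\max_l\abs{f}_l$. By (V), the unit ball of this norm is $G'$.
Since $\abs{\Omega^\times}=\RR_{>0}$, we have $\m G'=\{f\mid\norm{f}<1\}$,
which is the intersection of the maximal ideals of $G'$. Hence
\begin{equation} \label{crteq}
  G'/\m G'=E_1\times\cdots\times E_m.
\end{equation}

\begin{prop} \label{finiteprop}
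  Let $B:=\oo[x]'$.
  \begin{enumerate}
  \item The ring $B$ is finite over $\oo[x]$.
  \item The scheme $\Spec\bar{B}$ is a reduced curve. Its irreducible
    components have the function fields $E_1,\ldots,E_m$.
  \item We have $\sum_l\,[E_l:\kappa(x)]=[F:\Omega(x)]$.
  \end{enumerate}
\end{prop}

\proof We have $\oo[x]=\Omega[x]\cap G$, and both rings on the right are
normal. Looking at minimal polynomials over $\Omega(x)$ we find that
\begin{equation} \label{Beq}
  B=\Omega[x]'\cap G'.
\end{equation}
Let $(x)_\infty$ denote the polar divisor of $x$. For $j\geq0$ let $M_j$ be
the unit ball of $\norm{\,\cdot\,}$ in the finite dimensional space
$H^0(Y,j(x)_\infty)\subset F$. It is finitely generated over $\oo$ by Lemma
\ref{normlem}, and $B=\bigcup_jM_j$ by \eqref{Beq}. We make $M:=\bigoplus_j
M_j$ a graded $\oo[T_0,T_1]$-module by letting $T_0,T_1:M_j\to M_{j+1}$ be
multiplication by $1$ and by $x$.

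If $f\in M_j$, then $f$ is integral over $\oo[x]$. By \eqref{Beq} for $1/x$,
which has the same Gauss norm, $f/x^j$ is integral over $\oo[1/x]$. So the
image of $f$ in $E_l$ lies in $H^0(C_l,j(x)_\infty)$. All these images vanish
exactly when $\norm{f}<1$, that is, when $f\in\m M_j$. We obtain an embedding
of graded $\kappa[T_0,T_1]$-modules
\[
  \bar{M}\;\hookrightarrow\;
  \bigoplus_{l}\,\bigoplus_{j\geq0}H^0(C_l,j(x)_\infty)
  \;=\;\bigoplus_{j\geq0}H^0(\PP^1_\kappa,\mathcal{F}(j)),
\]
where $\mathcal{F}:=\bigoplus_lx_*\mathcal{O}_{C_l}$. As $\mathcal{F}$ is a
vector bundle on $\PP^1_\kappa$, the target is finitely generated. Hence so is
$\bar{M}$, and so is $M$ by Lemma \ref{gradedlem} (i). Homogeneous generators
of $M$ generate $B$ over $\oo[x]$, which gives (i).

By \eqref{Beq} we have $\m B=\{f\in B\mid\norm{f}<1\}$. So $\bar{B}$ embeds
into the product of fields \eqref{crteq}. Integral closure commutes with
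localization, so $G'=B\otimes_{\oo[x]}G$, and the product \eqref{crteq} equals
$\bar{B}\otimes_{\kappa[x]}\kappa(x)$. This gives (ii). Finally, $G'$ is
finite over $G$ by (i), hence free of rank $[F:\Omega(x)]$. Now (iii) follows
from \eqref{crteq}.
\Endproof

\section{Small disks and thin annuli} \label{local}

\subsection{} \label{charts}

A {\sl coordinate} is an element $x$ with $\Omega(x)=\Omega(t)$. A {\sl chart}
is a subring of $\Omega(t)$ of one of the two forms
\[
  A=\oo[x]\qquad\text{or}\qquad A=\oo[x,y],\quad y=c/x,
\]
where $x$ is a coordinate and $c\in\Omega$, $0<\abs{c}<1$. Then $\bar{A}$ is
$\kappa[x]$ or $\kappa[x,y]/(xy)$. The {\sl origin} of $A$ is the maximal
ideal $(\m,x)$, respectively $(\m,x,y)$. We denote the local ring at the
origin by $\Lambda(x)$ in the first case and by $\Lambda(x,y)$ in the second.
Charts are normal; for instance, $\oo[x,y]$ is the intersection of
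$\Omega[x,1/x]$ with the valuation rings of the Gauss norms of $x$ and $y$.

Let $A$ be a chart and $C:=\Spec(A'/\m A')$. Then {\sl $A'$ is finite over
$A$, and $C$ is a reduced curve.} In the first case this is Proposition
\ref{finiteprop}. In the second case $x$ and $y$ are the roots of
$T^2-(x+y)T+c$, so $A'=\oo[x+y]'$, and we apply the proposition to $x+y$.

\begin{defn} \label{gooddef}
  The local ring $\Lambda$ of a chart at its origin is {\sl good} if every
  point of $C$ above the origin is a smooth point or an ordinary double point.
\end{defn}

These points are the maximal ideals of $\Lambda'$, and their local rings on
$C$ are localizations of $\Lambda'/\m\Lambda'$. So the condition depends only
on the subring $\Lambda\subset\Omega(t)$. The aim of this section is the
following result.

\begin{prop} \label{localprop}
  Let $x$ be a coordinate.
  \begin{enumerate}
  \item The ring $\Lambda(x-a)$ is good for all $a\in\oo$ outside finitely
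    many classes modulo $\m$.
  \item The ring $\Lambda(x/c)$ is good if $\abs{c}>0$ is sufficiently small.
  \item The ring $\Lambda(x,c/x)$ is good if $\abs{c}<1$ is sufficiently close
    to $1$.
  \end{enumerate}
\end{prop}

Part (i) is clear, since the reduced curve $C$ belonging to $\oo[x]$ has
finitely many singular points. Parts (ii) and (iii) are proved in \S
\ref{limit}.

\subsection{}

We use the following criterion.

\begin{lem} \label{rootlem}
  Let $\Lambda$ be $\Lambda(x)$ or $\Lambda(x,y)$. Suppose that there are
  distinct maximal ideals $p_1,\ldots,p_n$ of $\Lambda'$ and positive integers
  $e_i$ with $\sum_ie_i=d$ such that
  \[
    x=u_iz_i^{e_i},\qquad z_i\in F,\quad u_i\in(\Lambda'_{p_i})^\times,
  \]
  for each $i$. Then $\Lambda$ is good.
\end{lem}

\proof Let $A$ and $C$ be as in \S \ref{charts}. A {\sl branch} is a point of
the normalization of $C$ above the origin. It is an {\sl $x$-branch} if $x$
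does not vanish identically on its component. At least one $x$-branch passes
through every point of $C$ above the origin. This is the going-down theorem
for the normal domain $A$ (\cite{Matsumura}, Theorem 9.4), applied to the
generic point of the $x$-axis in $\Spec\bar{A}$.

Since $A[1/x]=\oo[x,1/x]$, the components of $C$ on which $x$ is not zero have
the function fields $E_l$ of \S \ref{gauss}. They are finite over the
$x$-axis. So Proposition \ref{finiteprop} (iii) gives
\begin{equation} \label{sumeq}
  \sum_{x\text{-branches }q}\ord_q(x)=d.
\end{equation}
The ring $\Lambda'_{p_i}$ is normal, so it contains $z_i$. Each $x$-branch $q$
through $p_i$ contributes $e_i\ord_q(z_i)\geq e_i$ to \eqref{sumeq}. As $\sum
e_i=d$, we conclude that the $p_i$ are the only points above the origin, that
exactly one $x$-branch passes through $p_i$, and that $z_i$ is a uniformizer
on it.

Fix $i$ and drop it from the notation. The complete local ring
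$\hat{\mathcal{O}}_{C,p}$ embeds into the product of the complete local rings
of the branches through $p$. If $\Lambda=\Lambda(x)$, every branch is an
$x$-branch, and this product is $\kappa[[z]]$. Since $\hat{\mathcal{O}}_{C,p}$
is complete and contains $z$, it equals $\kappa[[z]]$. So $p$ is a smooth
point.

If $\Lambda=\Lambda(x,y)$, every branch is an $x$-branch or a $y$-branch, and
not both, because $C$ is finite over $\kappa[x,y]/(xy)$. Choose an $e$th root
$\gamma\in\Omega$ of $c=xy$ and put $w:=\gamma/z$. Then $y=u^{-1}w^e$. Thus
the hypothesis of the lemma also holds for $y$. Hence exactly one $y$-branch
passes through $p$, and $w\in\Lambda'_p$ is a uniformizer on it. We get an
embedding
\[
  \hat{\mathcal{O}}_{C,p}\hookrightarrow\kappa[[z]]\times\kappa[[w]],
  \qquad z\mapsto(z,0),\quad w\mapsto(0,w),
\]
where we have used that $zw=\gamma\in\m$. The image consists of pairs with
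equal constant terms, and by completeness it contains all such pairs. So
$\hat{\mathcal{O}}_{C,p}\cong\kappa[[z,w]]/(zw)$.
\Endproof

\subsection{} \label{limit}

We now prove Proposition \ref{localprop} (ii) and (iii) together. Write
$\Lambda_c$ for $\Lambda(x/c)$ in Case (ii) and for $\Lambda(x,c/x)$ in Case
(iii). These rings depend only on $\abs{c}$. They increase as $\abs{c}\to0$ in
Case (ii) and as $\abs{c}\to1$ in Case (iii), and the word `eventually' refers
to this limit. The plan is to verify the hypothesis of Lemma \ref{rootlem} for
their union.

With $G$ as in \S \ref{gauss}, define
\[
  W:=\begin{cases}
    \{f\in\Omega(x)\mid f\text{ is regular at }x=0,\ f(0)\in\oo\}
      &\text{in Case (ii),}\\
    \{f\in G\mid\bar{f}\in\kappa(x)\text{ is regular at }x=0\}
      &\text{in Case (iii).}
  \end{cases}
\]
This is the ring of a composite of two valuations, and it dominates every
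$\Lambda_c$. We claim that $W=\bigcup_c\Lambda_c$.

Let $a\in\Omega^\times$. In Case (ii), $1-x/a$ is eventually a unit of
$\Lambda_c$. In Case (iii) the same holds for $1-x/a$ if $\abs{a}\geq1$, and
for $1-a/x$ if $\abs{a}<1$. Splitting a nonzero $f\in W$ into linear factors,
we can therefore write $f=\lambda x^\nu u$ with $\lambda\in\Omega^\times$,
$\nu\in\ZZ$ and $u$ eventually a unit. Then $\lambda x^\nu\in W$. If
$\abs{\lambda}\leq1$ and $\nu\geq0$, this monomial lies in every $\Lambda_c$.
The only other possibilities are $\nu>0$ in Case (ii), and $\abs{\lambda}<1$,
$\nu<0$ in Case (iii). In both, $\abs{\lambda c^\nu}\leq1$ eventually, and
then $\lambda x^\nu=\lambda c^\nu(x/c)^\nu\in\Lambda_c$. The claim follows.

Next we write down distinct valuation rings $W_1,\ldots,W_n$ of $F$ extending
$W$.
\begin{itemize}
\item In Case (ii), let $q_1,\ldots,q_n$ be the zeros of $x$ on $Y$, of orders
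  $e_i$. Then $\sum e_i=d$. Let $W_i$ consist of the functions $f$ regular at
  $q_i$ with $f(q_i)\in\oo$. Choose a uniformizer $z_i$ at $q_i$, scaled so
  that $x/z_i^{e_i}$ takes the value $1$ there.
\item In Case (iii), let $q_1,\ldots,q_n$ be the zeros of $x$ on the disjoint
  union of the curves $C_l$, of orders $e_i$. Then $\sum e_i=d$ by Proposition
  \ref{finiteprop} (iii). For $q_i\in C_l$, let $W_i$ consist of the $f\in
  G_l$ whose image in $E_l$ is regular at $q_i$. These rings are distinct by
  \eqref{crteq}. Choose $z_i\in G_l$ lifting a uniformizer at $q_i$.
\end{itemize}
In both cases $u_i:=x/z_i^{e_i}$ is a unit of $W_i$.

By (V), the $W_i$ are the localizations of $W'=\bigcup_c\Lambda'_c$ at
distinct maximal ideals $\p_i$. The ideals $p_i:=\p_i\cap\Lambda'_c$ lie over
the maximal ideal of $\Lambda_c$, so they are maximal. They are eventually
distinct. Each $u_i$ is a quotient of two elements of $W'\setminus\p_i$, so it
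is eventually a unit at $p_i$. In Case (iii), Lemma \ref{rootlem} now shows
that $\Lambda_c$ is eventually good. In Case (ii) we apply the lemma to the
coordinate $x/c=u_i(z_i/c^{1/e_i})^{e_i}$.
\Endproof

\section{Nested disks} \label{nested}

\subsection{}

For every real $r>0$ choose $b_r\in\Omega$ with $\abs{b_r}=r$. For
$a\in\Omega$ and $0<r<s$ we attach to the open disk and the open annulus
\[
  \Ds(a,r):=\{\xi\in\Omega\mid\abs{\xi-a}<r\},\qquad
  \As(a,r,s):=\{\xi\in\Omega\mid r<\abs{\xi-a}<s\}
\]
the local rings
\[
  \Lambda\Bigl(\frac{t-a}{b_r}\Bigr)\qquad\text{and}\qquad
  \Lambda\Bigl(\frac{t-a}{b_s},\frac{b_r}{t-a}\Bigr).
\]
The first depends only on the set $\Ds(a,r)$, not on the choice of its center.
A disk or annulus is called {\sl good} if its ring is. Proposition
\ref{localprop} yields the following.
\begin{itemize}
\item[(G1)] Given $a$ and $r$, all but finitely many of the disks $\Ds(a_1,r)$
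  with $\abs{a_1-a}\leq r$ are good.
\item[(G2)] Given $a$, the disk $\Ds(a,r)$ is good for all sufficiently small
  $r$.
\item[(G3)] Given $a$ and one of the radii $r<s$, the annulus $\As(a,r,s)$ is
  good whenever the other radius is sufficiently close to the given one.
\end{itemize}
For (G3), use the coordinate $x=(t-a)/b_s$ if $s$ is given, and $x=b_r/(t-a)$
if $r$ is given.

\subsection{} \label{blowup}

A model $\X$ of $\PP^1_\Omega$ is an integral scheme of finite type over
$\oo$, and its local rings are subrings of $\Omega(t)$. If the local ring at a
closed point $p$ is that of a chart $A$ at its origin, then $p$ has an open
neighborhood which is also open in $\Spec A$; one only has to invert the
denominators of finitely many generators. We call $p$ {\sl good} if its local
ring is of this form and is good.

\begin{defn} \label{resdef}
  An open disk $\Ds$ is {\sl resolvable} if the following holds for every
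  model $\X$ of $\PP^1_\Omega$ and every closed point $p\in\X$ whose local
  ring is the ring of $\Ds$. There is a morphism of models $\X_1\to\X$ which
  is an isomorphism over $\X\setminus\{p\}$, and such that all closed points
  of $\X_1$ above $p$ are good.
\end{defn}

A good disk is resolvable, with $\X_1=\X$.

\begin{lem} \label{steplem}
  Suppose that the annulus $\As(a,r,s)$ is good and that all disks
  $\Ds(a_1,r)$ with $\abs{a_1-a}\leq r$ are resolvable. Then $\Ds(a,s)$ is
  resolvable.
\end{lem}

\proof Put $x:=(t-a)/b_s$ and $c:=b_r/b_s$. Let $p\in\X$ be a closed point
with local ring $\Lambda(x)$, so that $\X$ agrees with $\Spec\oo[x]$ near $p$.
The ideal $(x,c)$ vanishes only at $p$, since $\m$ is the only prime ideal of
$\oo$ containing $c$. Extend it by the unit ideal to $\X$ and blow it up. The
result is a model, isomorphic to $\X$ away from $p$.

The blowup of $\Spec\oo[x]$ in $(x,c)$ is covered by the spectra of
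$\oo[x,c/x]$ and $\oo[x/c]$. So the closed points above $p$ are the origin of
the first chart and the closed points of the special fiber of the second.
Their local rings are those of $\As(a,r,s)$ and of the disks $\Ds(a_1,r)$ with
$\abs{a_1-a}\leq r$. The annulus is good, and by (G1) only finitely many of
the disks are not. We apply Definition \ref{resdef} to the corresponding
points, one after the other.
\Endproof

\begin{prop} \label{resprop}
  Every open disk is resolvable.
\end{prop}

\proof Suppose not. Among the open disks which are not resolvable, choose a
maximal chain $\Ch$ with respect to inclusion.

The members of $\Ch$ have a common point. This is clear if there is a smallest
one. Otherwise each member contains a member $\Ds(a_1,r)$ of smaller radius,
and hence the closed disk $\abs{\xi-a_1}\leq r$. These closed disks form a
chain, so they have a common point by spherical completeness.

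Thus $\Ch=\{\Ds(a,s)\mid s\in I\}$ for some $a\in\Omega$ and some nonempty set
$I\subset\RR_{>0}$. By (G2), the infimum $\rho$ of $I$ is positive. If
$\rho\in I$, take $s:=\rho$ and $r<\rho$ close to $\rho$. If $\rho\notin I$,
take $r:=\rho$ and $s\in I$ close to $\rho$. In either case we can arrange by
(G3) that $\As(a,r,s)$ is good. As $\Ds(a,s)$ is not resolvable, Lemma
\ref{steplem} provides a disk $\Ds(a_1,r)$ with $\abs{a_1-a}\leq r$ which is
not resolvable. But $r$ is smaller than every element of $I$, so this disk is
strictly contained in every member of $\Ch$. This contradicts the maximality
of $\Ch$.
\Endproof

\subsection{}

It remains to prove Theorem \ref{Omegathm}. The local rings at the closed
points of $\PP^1_\oo$ are the rings of the disks $\Ds(a,1)$ with $a\in\oo$,
and the ring $\Lambda(1/t)$. By (G1), all but finitely many of them are good.
We apply Proposition \ref{resprop} to the others, with $1/t$ in place of $t$
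for the point at infinity. We obtain a model $\X$ of $\PP^1_\Omega$ all of
whose closed points are good.

Every point of $\X$ specializes to a closed point. So by \S \ref{blowup}, $\X$
is covered by open subschemes of spectra of charts, and in particular it is
semistable. Let $\Y$ be the normalization of $\X$ in $F$. By \S \ref{charts},
$\Y$ is finite over $\X$ and its special fiber is a reduced curve. Hence $\Y$
is proper over $\oo$. It is flat because it is torsion free, and its generic
fiber is $Y$. All closed points of $\X$ being good, $\Y$ is semistable.
Finally, $\X$ and $\Y$ are of finite presentation by Lemma \ref{gradedlem}
(ii). Theorem \ref{Omegathm} follows, and with it Theorems \ref{relthm} and
\ref{mainthm}.
\Endproof

\begin{thebibliography}{99}

\bibitem{ArtinWinters}
M.~Artin and G.~Winters.
\newblock Degenerate fibres and stable reduction of curves.
\newblock {\em Topology}, 10:373--383, 1971.

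\bibitem{Arzdorf}
K.~Arzdorf.
\newblock {\em Semistable reduction of cyclic covers of prime power degree}.
\newblock PhD thesis, Leibniz University Hannover, 2012.

\bibitem{AW}
K.~Arzdorf and S.~Wewers.
\newblock Another proof of the Semistable Reduction Theorem.
\newblock arXiv:1211.4624, 2012.

\bibitem{Berkovich}
V.G. Berkovich.
\newblock {\em Spectral theory and analytic geometry over non-Archimedean
  fields}.
\newblock Mathematical Surveys and Monographs 33. AMS, 1990.

\bibitem{BL}
S.~Bosch and W.~L\"utkebohmert.
\newblock Stable reduction and uniformization of abelian varieties I.
\newblock {\em Math.\ Ann.}, 270:349--379, 1985.

\bibitem{Bourbaki}
N.~Bourbaki.
\newblock {\em Commutative algebra, Chapters 1--7}.
\newblock Springer-Verlag, 1989.

\bibitem{Coleman}
R.F. Coleman.
\newblock Stable maps of curves.
\newblock {\em Doc.\ Math.}, Extra Volume Kato:217--225, 2003.

\bibitem{DM}
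P.~Deligne and D.~Mumford.
\newblock The irreducibility of the space of curves of given genus.
\newblock {\em Publ.\ Math.\ IHES}, 36:75--109, 1969.

\bibitem{Ducros}
A.~Ducros.
\newblock La structure des courbes analytiques.
\newblock arXiv:2405.10619, 2024.

\bibitem{DL}
A.~Ducros and F.~Loeser.
\newblock Nash structure of curves over a valued field and tame henselian
  rationality.
\newblock arXiv:2608.00659, 2026.

\bibitem{Epp}
H.P. Epp.
\newblock Eliminating wild ramification.
\newblock {\em Invent.\ Math.}, 19:235--249, 1973.

\bibitem{Gieseker}
D.~Gieseker.
\newblock {\em Lectures on moduli of curves}.
\newblock Tata Institute of Fundamental Research, 1982.

\bibitem{GR}
H.~Grauert and R.~Remmert.
\newblock \"Uber die Methode der diskret bewerteten Ringe in der
  nicht-archimedischen Analysis.
\newblock {\em Invent.\ Math.}, 2:87--133, 1966.

\bibitem{Green}
B.~Green.
\newblock Recent results in the theory of constant reductions.
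\newblock {\em J.\ Th\'eor.\ Nombres Bordeaux}, 3(2):275--310, 1991.

\bibitem{EGA}
A.~Grothendieck.
\newblock \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie.
\newblock {\em Publ.\ Math.\ IHES}, 28, 1966.

\bibitem{Kaplansky}
I.~Kaplansky.
\newblock Maximal fields with valuations.
\newblock {\em Duke Math.\ J.}, 9:303--321, 1942.

\bibitem{KK}
H.~Knaf and F.-V. Kuhlmann.
\newblock Abhyankar places admit local uniformization in any characteristic.
\newblock {\em Ann.\ Sci.\ \'Ecole Norm.\ Sup.}, 38:833--846, 2005.

\bibitem{Krull}
W.~Krull.
\newblock Allgemeine Bewertungstheorie.
\newblock {\em J.\ Reine Angew.\ Math.}, 167:160--196, 1932.

\bibitem{LiuAG}
Q.~Liu.
\newblock {\em Algebraic geometry and arithmetic curves}.
\newblock Oxford Univ.\ Press, 2002.

\bibitem{Liu06}
Q.~Liu.
\newblock Stable reduction of finite covers of curves.
\newblock {\em Compositio Math.}, 142:101--118, 2006.

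\bibitem{Matsumura}
H.~Matsumura.
\newblock {\em Commutative ring theory}.
\newblock Cambridge Univ.\ Press, 1986.

\bibitem{Nagata}
M.~Nagata.
\newblock Finitely generated rings over a valuation ring.
\newblock {\em J.\ Math.\ Kyoto Univ.}, 5:163--169, 1966.

\bibitem{vdPut}
M.~van der Put.
\newblock Stable reductions of algebraic curves.
\newblock {\em Indag.\ Math.}, 46:461--478, 1984.

\bibitem{Saito}
T.~Saito.
\newblock Vanishing cycles and geometry of curves over a discrete valuation
  ring.
\newblock {\em Amer.\ J.\ Math.}, 109:1043--1085, 1987.

\bibitem{Stacks}
The Stacks Project Authors.
\newblock {\em The Stacks Project}.
\newblock \texttt{stacks.math.columbia.edu}.

\bibitem{Temkin}
M.~Temkin.
\newblock Stable modification of relative curves.
\newblock {\em J.\ Algebraic Geom.}, 19:603--677, 2010.

\end{thebibliography}

\end{document}
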